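\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OR}{\operatorname{OR}}
\newcommand{\COR}{\operatorname{COR}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\logit}{\operatorname{logit}}
\newcommand{\ind}{\perp\!\!\!\perp}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lo}{\underline{\theta}}
\allowdisplaybreaks

\title{\bf Three Confounder Levels Suffice: Sharp Sensitivity Bounds for the Test-Negative Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kundu, Ding, Wang and Li bound the causal odds ratio in a test-negative design by restricting the prevalence of an unmeasured confounder, its strength, and the variation of the effect across its levels. They solve this problem for a binary confounder through a nonconvex program. For a general confounder they switch to a restriction on a pooled association, because the answer may depend on the number of levels. We solve the problem with the original causal restriction and an arbitrary confounder. For every observed table and all values of the three sensitivity parameters, the identified set is an interval, and each of its points is attained by a confounder with at most three levels. Two levels are not enough: the binary analysis can understate the bias by an arbitrarily large factor. We also obtain the binary bounds in closed form when the prevalence bound is below an explicit threshold. Above the threshold a one-dimensional search remains, and we show that no formula in radicals can replace it in general.
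\end{abstract}

\section{Introduction}

A test-negative study enrolls patients who are tested for a disease and compares the odds of vaccination between those who test positive and those who test negative. Since all participants have sought care, the design is expected to reduce confounding by health-care-seeking behavior \citep{JN}. The reduction is unlikely to be complete \citep{STC}. In particular, the propensity to seek care is a matter of degree, and a sensitivity analysis should allow it to have many levels.

\citet{KDWL} developed a sensitivity analysis for this design with three parameters. The parameter $\delta$ bounds the fraction of participants outside the confounder level targeted by the design, $\Gamma$ bounds the strength of confounding, and $\xi$ bounds the ratio of causal odds ratios between levels. With $\delta$ and $\Gamma$ alone, they gave closed-form sharp bounds that hold for any confounder. Their most general result for a binary confounder, Theorem 5, adds $\xi$ and expresses the sharp bounds as a quadratically constrained quadratic program.

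Their Section 7 leaves two questions open. The first concerns confounders with more than two levels. They note that the natural assumption bounds the causal odds ratio at each level, and that the resulting bounds may depend on the number of levels because odds ratios are not collapsible \citep{GRP}. Their Theorem 6 therefore restricts the odds ratio of the table obtained by pooling all nontarget levels. That odds ratio is itself confounded, and the restriction can fail even when the causal effect is the same at every level. The second question is whether the bounds with all three parameters have a closed form.

We answer the first question for arbitrary confounders and the second for binary ones. Our main result is that, under the level-by-level assumption, an arbitrary confounder produces exactly the same causal odds ratios as a confounder with three levels. We then show that three cannot be lowered to two. For two levels, we reduce the program to quadratic and cubic equations when $\delta$ is below a threshold, and prove that no such reduction exists over the whole parameter range.

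Other approaches to confounding in this design include nonparametric bounds on the risk difference \citep{GSS} and identification through negative controls \citep{LSMT}. The role of the number of confounder levels has been studied in other models. \citet{WK} found binary confounders to be the worst case in a model for matched pairs. The Cornfield conditions of \citet{DV} for the risk difference depend on the number of levels. \citet{JZ} obtained a cutoff for the number of latent types in Gaussian mixture models. None of these results covers the present model. Our proofs use the description of tables with a given odds ratio as a doubly ruled surface \citep{FG}. Using the rulings to study the convex hull of a quadric inside a polytope is an idea of \citet{SD}; here the polytope also moves with the unknown table. Ruling out closed forms in optimization by Galois theory follows \citet{B}.

Section \ref{sec:frame} sets up the model. Section \ref{sec:general} treats a general confounder, and Section \ref{sec:binary} gives the formulas for a binary one. Section \ref{sec:ill} shows an example in which the two analyses reach different conclusions, and Section \ref{sec:conc} lists what remains open. All proofs of the theorems and the proposition are in the supplementary material.

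\section{Framework, notation, and assumptions}\label{sec:frame}

\subsection{Causal odds ratios in the test-negative design}

Let $Z$ be a binary exposure, $Y(0)$ and $Y(1)$ binary potential outcomes, $Y=Y(Z)$ the observed outcome, and $T$ the indicator of inclusion in the study. The unmeasured confounder $U$ takes values in an arbitrary measurable space, in which the point $0$ is the level targeted by the design. Everything is conditional on a fixed value of the observed covariates, which we omit from the notation.

We write $a,b,c,d$ for the cells $(Z,Y)=(1,1),(1,0),(0,1),(0,0)$, in this order. A \emph{table} is a positive vector $x=(x_a,x_b,x_c,x_d)$ with sum one. For any positive vector, $\OR(x)=x_ax_d/(x_bx_c)$. Products, ratios and inequalities of vectors are coordinatewise, and $x\cdot y$ is the inner product. The observed table $\pi$ is the law of $(Z,Y)$ given $T=1$, and $p^u$ is its law given $T=1$ and $U=u$. The target is $\COR_0$, where
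\[
\COR_u=\frac{\P\{Y(1)=1\mid U=u\}/\P\{Y(1)=0\mid U=u\}}{\P\{Y(0)=1\mid U=u\}/\P\{Y(0)=0\mid U=u\}}.
\]

\begin{assumption}\label{as1}
$Z\ind Y(z)\mid U$ for $z=0,1$, and $Z\ind T\mid Y,U$.
\end{assumption}

Assumption \ref{as1} gives $\COR_u=\OR(p^u)$; see \citet{DKK} and \citet[Lemma A2]{KDWL}. Conversely, every representation of $\pi$ as a mixture of tables $p^u$ comes from a model satisfying Assumption \ref{as1}. It suffices to take $T$ independent of all other variables, and $Z,Y(0),Y(1)$ independent given $U=u$ with the margins determined by $p^u$.

\subsection{The sensitivity model}

Fix $0<\delta<1$, $1<\Gamma<\infty$ and $1\le\xi<\infty$.

\begin{assumption}\label{as2}
$\P(U\ne0\mid T=1)\le\delta$.
\end{assumption}
\begin{assumption}\label{as3}
$p^0/\Gamma\le p^u\le\Gamma p^0$ for all $u$.
\end{assumption}
\begin{assumption}\label{as4}
$1/\xi\le\COR_u/\COR_0\le\xi$ for all $u$.
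\end{assumption}

For binary $U$, these are the assumptions of Theorem 5 of \citet{KDWL}. For general $U$, Assumption \ref{as4} is the level-by-level restriction that they set aside. It follows from Assumption \ref{as3} when $\xi\ge\Gamma^4$, and it states that the effect is homogeneous when $\xi=1$.

Let $\Theta_K$ be the set of values of $\COR_0$ compatible with $\pi$ and Assumptions \ref{as1}--\ref{as4} when $U$ has at most $K$ levels, counting level $0$. Let $\Theta_\infty$ be the corresponding set for unrestricted $U$, and put $\lo_K=\inf\Theta_K$. Relabeling the exposure inverts every odds ratio, so each statement about lower bounds has a counterpart for upper bounds. Theorems 5 and 6 of \citet{KDWL} both compute the endpoints of $\Theta_2$.

\section{Sensitivity analysis with a general unmeasured confounder}\label{sec:general}

\subsection{Three levels are sufficient}

\begin{theorem}\label{thm:three}
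For every observed table $\pi$ and every $(\delta,\Gamma,\xi)$, the following hold.
\begin{enumerate}
\item[(i)] $\Theta_\infty=\Theta_3$. More precisely, each value in $\Theta_\infty\setminus\Theta_2$ is attained by a confounder with levels $0,1,2$ such that $\P(U\neq0\mid T=1)=\delta$ and $\COR_1=\COR_2\in\{\xi\COR_0,\ \COR_0/\xi\}$.
\item[(ii)] For $2\le K\le\infty$, the set $\Theta_K$ is a compact interval containing $\OR(\pi)$.
\end{enumerate}
\end{theorem}

An analyst therefore need not know the number of levels of $U$, or even whether $U$ is discrete. To compute the bounds, define
\[
\mathcal R=\{r\in[1/\Gamma,\Gamma]^4:\ 1/\xi\le\OR(r)\le\xi\},
\]
and write $r^j=p^j/p^0$ and $m=\pi/p^0$. By Theorem \ref{thm:three}, the sharp bounds under an arbitrary confounder are the minimum and maximum of $\OR(\pi)/\OR(m)$ subject to
\begin{equation}\label{eq:program}
m=(1-\delta)\one+vr^1+(\delta-v)r^2,\quad 0\le v\le\delta,\quad r^j\in\mathcal R,\quad (\pi/m)\cdot r^j=1\quad(j=1,2).
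\end{equation}
The choice $r^2=\one$ covers the binary models. The program has nine variables, $(v,r^1,r^2)$.

For a fixed $p^0$, Carath\'eodory's theorem reduces the confounder to five levels: level $0$ and four others. The reduction to three uses the freedom to change $p^0$ while keeping its odds ratio. We choose $p^0$ to make $m_b/m_c$ as close to one as possible. If three nonzero levels were then needed, their tables would have to form one particular configuration, and that configuration allows $m_b/m_c$ to be moved closer to one.

\begin{remark}
The case $\delta=1$ with $\P(U=0\mid T=1)>0$ is the union of the cases $\delta<1$, so $\Theta_\infty=\Theta_3$ there too. For categorical exposures and outcomes, Lemmas A1 and A6 of \citet{KDWL} reduce the problem to the $2\times2$ subtable of interest. All our results then apply with Assumptions \ref{as2} and \ref{as3} imposed on that subtable.
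\end{remark}

\subsection{Two levels are not sufficient}

\begin{theorem}\label{thm:gap}
Suppose $\delta\le1/2$ and $\xi<\Gamma^2$. Put $M_1=1-\delta+\delta\Gamma$ and $M_2=1-\delta+\delta\xi/\Gamma$. For $\pi=(\varepsilon,\frac12-\varepsilon,\frac12-\varepsilon,\varepsilon)$,
\[
\liminf_{\varepsilon\downarrow0}\ \frac{\lo_2}{\lo_3}\ \ge\ \frac{(M_1+M_2)^2}{4M_1M_2}\ >\ 1 .
\]
\end{theorem}

For fixed $\delta$ and $\xi$, the middle term tends to infinity with $\Gamma$. Thus the binary bounds are not valid under Assumption \ref{as4}, even up to a constant factor, however small $\delta$ is.

\section{Closed-form bounds with a binary unmeasured confounder}\label{sec:binary}

\subsection{The candidate solutions}

Let $U$ be binary and $w=\P(U=1\mid T=1)>0$. Put $P=(1-w)p^0$ and $Q=\pi-P=wp^1$. Assumption \ref{as3} says that each $P_i$ lies between its two \emph{extreme values}
\[
\frac{(1-w)\pi_i}{1-w+w\Gamma}\qquad\text{and}\qquad\frac{(1-w)\pi_i}{1-w+w/\Gamma}.
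\]
Call $P$ \emph{admissible} if this holds, $\sum_iP_i=1-w$, and $1/\xi\le\OR(Q)/\OR(P)\le\xi$. The following vectors, each completed so that $\sum_iP_i=1-w$, are the \emph{candidates} at $w$.

\begin{enumerate}
\item[(C1)] Set three cells at extreme values. Alternatively, set $a$ and $d$ at extreme values and take $P_b=P_c$.
\item[(C2)] Set two cells at extreme values and solve $Q_aQ_dP_bP_c=\xi P_aP_dQ_bQ_c$. This equation has degree at most two in the one remaining unknown. Discard it if it holds identically.
\item[(C3)] Set cell $a$ at an extreme value, and put
\begin{gather*}
A=P_a,\qquad B=Q_a/\xi,\qquad S=1-w-P_a,\qquad S'=w-Q_a,\\
L=(A+B)(\pi_b+\pi_c)-AS-BS'.
\end{gather*}
If $S,S'>0$, then for each positive root $\theta$ of the cubic
\begin{equation}\label{eq:cubic}
\theta(\pi_b\pi_c\theta+L)^2+4AB\{(\pi_b\pi_c-SS')\theta-(A+B)\pi_d\}=0
\end{equation}
take, for $j=b,c$,
\begin{equation}\label{eq:point}
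P_j=\frac{\phi(\theta\pi_j+A+B)-A}{\theta},\qquad
\phi=\frac{\sqrt{A(A+\theta S)}}{\sqrt{A(A+\theta S)}+\sqrt{B(B+\theta S')}}.
\end{equation}
Repeat with $a$ and $d$ interchanged.
\end{enumerate}

There are at most $36+48+12=96$ candidates. Let $\mathcal B(w)$ be the smallest $\OR(P)$ among the admissible ones, with $\mathcal B(w)=\infty$ if there are none. Finally, put $\bar\Gamma=\Gamma+1/\Gamma$ and
\[
\delta^*=\frac{\bar\Gamma\sqrt\xi-2}{\bar\Gamma\sqrt\xi-2+\Gamma\max\{\bar\Gamma-2\sqrt\xi,\,0\}}.
\]

\begin{theorem}\label{thm:binary}
If $\delta\le\delta^*$, then $\lo_2=\mathcal B(\delta)$. Otherwise, $\lo_2=\min_{\delta^*\le w\le\delta}\mathcal B(w)$.
\end{theorem}

The threshold does not depend on the data. It equals $1/(1+\Gamma)$ when $\xi=1$ and is never smaller than this. It equals one when $2\sqrt\xi\ge\bar\Gamma$. For $(\Gamma,\xi)=(3.5,3.5)$ and $(5,2)$ it is about $0.97$ and $0.31$. \citet{KDWL} use these two pairs with $\delta=0.1$ in their application and simulations, so the closed form covers both settings.

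\subsection{No closed form over the whole range}

\begin{proposition}\label{prop:galois}
Let $\pi=(1,1,1,10)/13$ and $(\delta,\Gamma,\xi)=(2/3,2,1)$. Then $\lo_2\approx9.59$ is an algebraic number of degree six that cannot be expressed by radicals over $\mathbb Q$.
\end{proposition}

Hence no finite combination of arithmetic operations, roots and comparisons gives $\lo_2$ for all inputs. In this example $\delta^*=1/3$.

\section{Illustration}\label{sec:ill}

Take $\pi=(7,9,9,7)/32$ and $(\delta,\Gamma,\xi)=(1/2,4,1)$. The observed odds ratio $49/81$ suggests a vaccine effectiveness of about $40\%$.

Suppose first that $U$ is binary, and let $r=p^1/p^0$. Since $\xi=1$, we can write $r_ar_d=r_br_c=g^2$. Then $r_a+r_d\ge2g$ and $r_b+r_c\le\bar\Gamma g$. Put $\alpha=(1-w)^2+w^2g^2$ and $\beta=w(1-w)g$, so that $\alpha\ge2\beta$. As in Kantorovich's inequality,
\[
\frac{\COR_0}{\OR(\pi)}=\frac{(1-w+wr_b)(1-w+wr_c)}{(1-w+wr_a)(1-w+wr_d)}
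\le\frac{\alpha+\bar\Gamma\beta}{\alpha+2\beta}\le\frac{2+\bar\Gamma}{4}=\frac{25}{16}.
\]
Thus $\COR_0\le1225/1296<1$, and the binary analysis concludes that the vaccine protects.

Now give probabilities $1/2$, $1/4$, $1/4$ to the tables
\[
p^0=(4,4,4,4)/16,\qquad p^1=(3,9,1,3)/16,\qquad p^2=(3,1,9,3)/16 .
\]
Their mixture is $\pi$, all four assumptions hold, and the vaccine has no effect at any level. The pooled table of levels $1$ and $2$ has odds ratio $9/25$. The pooled restriction therefore excludes this model unless $\xi\ge25/9$, although the model has no effect heterogeneity.

\section{Conclusion}\label{sec:conc}

Under bounded effect heterogeneity, three is the smallest number of confounder levels that gives valid bounds for all tables and parameters. Optimizing \eqref{eq:program} over a confidence set for $\pi$ as well yields confidence bounds, as in \citet{KDWL}, that are now valid for any confounder. We have not found a closed form for \eqref{eq:program}, and we have not characterized all the cases in which $\Theta_2=\Theta_3$. We also do not claim that $\delta^*$ is the largest threshold for which Theorem \ref{thm:binary} holds.

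\newpage
\begin{center}\bf\Large Supplementary Material\end{center}
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{A\arabic{section}}
\renewcommand{\theequation}{A\arabic{equation}}
\renewcommand{\thelemma}{A\arabic{lemma}}

\section{Notation and three elementary lemmas}

We write $p$ for $p^0$. Interiors are taken in the affine space $\mathbb S=\{x\in\mathbb R^4:\sum_ix_i=1\}$. Let
\[
\Pi(p)=\{q\in\mathbb S:p/\Gamma\le q\le\Gamma p\},\qquad F_\kappa(x)=x_ax_d-\kappa x_bx_c .
\]
For $q\in\Pi(p)$, call cell $i$ \emph{high} if $q_i=\Gamma p_i$, \emph{low} if $q_i=p_i/\Gamma$, and \emph{free} otherwise. Interchanging $a$ with $d$, or $b$ with $c$, in all tables including $\pi$ preserves the problem.

\begin{lemma}\label{lem:path}
Let $r\in[1/\Gamma,\Gamma]^4$ with $r\ne\Gamma^{\pm1}\one$, and put $r[\alpha]=\Gamma^\alpha r^{1-|\alpha|}$ for $-1\le\alpha\le1$. Then $r[\alpha]\in[1/\Gamma,\Gamma]^4$, $r[0]=r$, $r[\pm1]=\Gamma^{\pm1}\one$, and $\OR(r[\alpha])=\OR(r)^{1-|\alpha|}$. If $\alpha<\alpha'$, then $r[\alpha]\le r[\alpha']$, with strict inequality in some cell.
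\end{lemma}
\begin{proof}
On the logarithmic scale, the path is the polygonal line from $\Gamma^{-1}\one$ through $r$ to $\Gamma\one$.
\end{proof}

\begin{lemma}\label{lem:slice}
In the plane $\{x\in\mathbb S:x_b=\beta\}$, $0<\beta<1$, the tables with $\OR(x)\le\kappa$ are those with $x_d\le\varphi(x_a)$, for a strictly convex decreasing function $\varphi$. The same holds with $c$ in place of $b$.
\end{lemma}
\begin{proof}
On this plane, $F_\kappa(x)=(x_a+\kappa\beta)(x_d+\kappa\beta)-\kappa\beta(1-\beta+\kappa\beta)$.
\end{proof}

A \emph{row move} multiplies cells $a,b$ of a table by a common factor greater than one and cells $c,d$ by a common factor less than one, keeping the sum. A \emph{column move} does the same with $b,d$ going up and $a,c$ going down. Both moves preserve the odds ratio, and interchanging $a$ with $d$ exchanges them.

\begin{lemma}\label{lem:triple}
Let $q^1,q^2,q^3$ be tables with odds ratio $\kappa$. Suppose that each segment joining two of them contains a table with odds ratio greater than $\kappa$.
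\begin{enumerate}
\item[(i)] They can be numbered so that, for $j<k$, the ratio $\rho=q^k/q^j$ satisfies $\rho_d<1<\rho_a$ and $\rho_b,\rho_c\in(\rho_d,\rho_a)$.
\item[(ii)] Suppose $\ell\ne0$ and $\ell\cdot q^j=0$ for all $j$. After interchanging $b$ and $c$ if necessary, $\ell\cdot x>0$ for every $x$ obtained from any $q^j$ by a row move or a column move.
\end{enumerate}
\end{lemma}
\begin{proof}
A table with odds ratio $\kappa$ has the form $x=x_c(\kappa s,st,1,t)$, where $s=x_b/x_d$ and $t=x_d/x_c$. A row move increases $s$ alone, and a column move increases $t$ alone. For two such tables,
\[
F_\kappa\{\lambda x+(1-\lambda)x'\}=-\lambda(1-\lambda)\kappa x_cx'_c(s-s')(t-t').
\]
So we can number the tables with $s_1<s_2<s_3$ and $t_1>t_2>t_3$. The increase in $s$ gives $\rho_b>\rho_d$ and $\rho_a>\rho_c$. The decrease in $t$ gives $\rho_d<\rho_c$ and $\rho_b<\rho_a$. Both tables sum to one, so $\rho_d<1<\rho_a$. This proves (i).

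The sign of $\ell\cdot x$ is that of $h(s,t)=\ell_a\kappa s+\ell_bst+\ell_c+\ell_dt$. Its partial derivatives are $h_s(t)=\ell_a\kappa+\ell_bt$ and $h_t(s)=\ell_d+\ell_bs$. For $j\ne k$,
\[
0=h(s_k,t_k)-h(s_j,t_j)=h_s(t_j)(s_k-s_j)+h_t(s_k)(t_k-t_j).
\]
Hence $h_s(t_j)$ and $h_t(s_k)$ have the same sign whenever $j\ne k$. These relations connect all six numbers, which therefore share one sign. It is not zero, since that would force $\ell=0$. Interchanging $b$ and $c$ replaces $(s,t)$ by $(1/t,1/s)$ and reverses the sign, so we may take it positive. Since $h$ is affine in each variable, (ii) follows.
\end{proof}

\section{Proof of Theorem \ref{thm:three}}

Fix $\theta>0$ and put $\kappa=\xi\theta$. For a table $p$ with $\OR(p)=\theta$, define
\[
z(p)=\frac{\pi-(1-\delta)p}{\delta},\qquad N(p)=\{q\in\Pi(p):\OR(q)\le\kappa\}.
\]
A \emph{chord} for $p$ is a segment, possibly a single point, whose ends lie in $\Pi(p)$ and have odds ratio exactly $\kappa$. The next lemma is the main step.

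\begin{lemma}\label{lem:key}
Let $\mathcal P$ be the set of tables $p$ with $\OR(p)=\theta$, $z(p)\in\conv N(p)$ and $\OR\{z(p)\}\ge\kappa$. If $\mathcal P$ is nonempty, then some $p\in\mathcal P$ has $z(p)$ on a chord.
\end{lemma}

\begin{proof}
Suppose not. Then $\OR\{z(p)\}>\kappa$ for every $p\in\mathcal P$.

We will use the following observation. Suppose $z=z(p)$ is a convex combination, with positive weights, of points of $N(p)$. Move each point toward $z$ until its odds ratio equals $\kappa$. Then $z$ is again a combination of the new points with positive weights. In particular, $z$ lies on no segment with both ends in $N(p)$.

\medskip\noindent\emph{Step 1: an extremal choice of $p$.}
Each $p\in\mathcal P$ has $\pi\in\Pi(p)$, so $p\ge\pi/\Gamma$. Together with Carath\'eodory's theorem, this shows that $\mathcal P$ is compact. With $m=\pi/p$, choose $p\in\mathcal P$ to minimize $|\log(m_b/m_c)|$ and, among the minimizers, to maximize $p_a/p_d$. The ratios $p_b/p_c$ and $p_a/p_d$ are coordinates on the surface $\{\OR=\theta\}$. Hence $\mathcal P$ contains no neighborhood of $p$ in that surface.

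Let $q\in N(p)$, $r=q/p$, and let $p'\to p$ within the surface. By Lemma \ref{lem:path}, the equation $p'\cdot r[\alpha]=1$ has a unique solution, and this solution tends to zero. The tables $p'r[\alpha]$ lie in $N(p')$ and tend to $q$.

If $z=z(p)$ were interior to $\conv N(p)$, it would be interior to the hull of finitely many points of $N(p)$. All nearby $p'$ would then belong to $\mathcal P$, which we have excluded. So there is a vector $\ell$, with $\ell\cdot x$ nonconstant on $\mathbb S$, such that $\ell\cdot z=0$ and $\ell\cdot q\le0$ on $N(p)$.

Apply Carath\'eodory's theorem in the plane $\{\ell\cdot x=0\}$, and then the observation above. We find that $z$ is a combination, with positive weights, of three noncollinear tables $q^1,q^2,q^3\in N(p)$ in this plane, each with odds ratio $\kappa$. No side of this triangle lies in $N(p)$, for then $z$ would be on a segment from that side to the opposite vertex. Thus Lemma \ref{lem:triple} applies, and we adopt its numbering and orientation. Below we use only the minimality of $|\log(m_b/m_c)|$, which is preserved by both interchanges of cells.

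Lemma \ref{lem:triple}(i) has two consequences. First,
\begin{equation}\label{eq:order}
q^1_a<q^2_a<q^3_a,\qquad q^1_d>q^2_d>q^3_d,
\end{equation}
so $a$ and $d$ are free in $q^2$. Second, $\rho_b$ and $\rho_c$ lie strictly between $\Gamma^{-2}$ and $\Gamma^2$. Hence
\begin{equation}\label{eq:opp}
\text{neither $b$ nor $c$ is high in one of the three tables and low in another.}
\end{equation}

\medskip\noindent\emph{Step 2: the three tables do not all agree in cell $b$, nor in cell $c$.}
Suppose they agree in cell $b$; the other case is symmetric. They then lie on the graph of the function $\varphi$ of Lemma \ref{lem:slice}. The point $z$ is inside the convex planar region bounded by the segment $[q^1,q^3]$ and the arc of the graph from $q^1$ to $q^3$.

Along the arc, $x_b$ is constant, $x_a$ and $x_d$ are monotone, and $x_c$ is a concave function of $x_a$. So the arc satisfies every constraint of $\Pi(p)$, except possibly the upper bound on cell $c$. That bound holds at every point of the arc with $x_c\le z_c$.

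If $q^j_c\ge z_c$ for $j=1$ or $j=3$, the ray from $q^j$ through $z$ leaves the region at such a point. Otherwise, the line $x_c=z_c$ misses $[q^1,q^3]$ and meets the arc on both sides of $z$. In either case $z$ is on a chord, a contradiction.

\medskip\noindent\emph{Step 3: the configuration.}
Suppose that $c$ is free in $q^2$. In the plane $x_b=q^2_b$, the set $N(p)$ agrees near $q^2$ with the region on or below a strictly convex graph. Near $q^2$ the tangent line lies in this region, so $\ell\cdot x=0$ along it. The other nearby points of the tangent line are strictly below the graph and maximize $\ell\cdot x$. Hence $\ell\cdot x=0$ on the whole plane $x_b=q^2_b$. All three tables then lie in this plane, contradicting Step 2. So $c$ is not free in $q^2$, and by symmetry neither is $b$.

By Lemma \ref{lem:triple}(ii), every row or column move from a $q^j$ leaves $\Pi(p)$. By \eqref{eq:order}, cells $a$ and $d$ do not obstruct small row moves from $q^1$ or $q^2$, or small column moves from $q^3$. Therefore
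\begin{equation}\label{eq:block}
\text{in each of the three tables, $b$ is high or $c$ is low.}
\end{equation}

Write $r^j=q^j/p$, so that $r^j_ar^j_d=\xi r^j_br^j_c$. Cells $b$ and $c$ are not both high in $q^2$, because $r^2_ar^2_d<\Gamma^2$. They are not both low either: by \eqref{eq:opp} and \eqref{eq:block}, $c$ would be low in all three tables, contradicting Step 2. So $b$ is high and $c$ is low in $q^2$.

By \eqref{eq:opp}, no table has $b$ low or $c$ high. By \eqref{eq:block} and Step 2, one of $q^1,q^3$ has $b$ high and $c$ free, and the other has $c$ low and $b$ free. Interchanging $a$ and $d$ reverses the numbering and preserves the orientation, so we may assume that the first is $q^3$. Then $r^3_d=\xi\Gamma r^3_c/r^3_a\ge r^3_c>1/\Gamma$. With \eqref{eq:order}, we obtain
\[
\begin{array}{c|cccc}
 & a & b & c & d\\ \hline
q^1 & \text{free or low} & \text{free} & \text{low} & \text{free or high}\\
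q^2 & \text{free} & \text{high} & \text{low} & \text{free}\\
q^3 & \text{free or high} & \text{high} & \text{free} & \text{free}
\end{array}
\]
Each table has $r^j_b>r^j_c$. Since $m=(1-\delta)\one+\delta z/p$, it follows that $m_b>m_c$.

\medskip\noindent\emph{Step 4: a perturbation of $p$.}
For small $\varepsilon\ge0$, define the table $p(\varepsilon)$, with odds ratio $\theta$, by
\[
p_a(\varepsilon)=p_a,\quad p_b(\varepsilon)=e^\varepsilon p_b,\quad
p_c(\varepsilon)=\frac{1-p_a-p_b(\varepsilon)}{1+\theta p_b(\varepsilon)/p_a},\quad
p_d(\varepsilon)=\frac{\theta p_b(\varepsilon)p_c(\varepsilon)}{p_a}.
\]
Let $\Delta=p'(0)$ and $v=\Delta/p$. Then $v_a=0$, $v_b>0>v_c$ and $v_d=v_b+v_c$. The derivative of $\log\OR(q^2-\eta\Delta)$ at $\eta=0$ is
\[
-v_b\Big(\frac1{r^2_d}-\frac1\Gamma\Big)-|v_c|\Big(\Gamma-\frac1{r^2_d}\Big)<0 .
\]
So for a small fixed $\eta>0$, the table $q^4=q^2-\eta\Delta$ has all cells free and odds ratio below $\kappa$. It is interior to $N(p)$, which gives $\ell\cdot q^4<0$ and thus $\ell\cdot\Delta>0$. Consequently
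\begin{equation}\label{eq:below}
\ell\cdot z\{p(\varepsilon)\}<0\qquad\text{for small }\varepsilon>0.
\end{equation}

As $p_a$ is fixed, $p_b$ increases and $p_c$ decreases, the tables $q^2,q^3,q^4$ remain in $N\{p(\varepsilon)\}$. To adjust $q^1$, put $\tau=\min\{1,p_d(\varepsilon)/p_d\}$. Obtain $q^1(\varepsilon)$ by multiplying cells $c,d$ of $q^1$ by $\tau$ and rescaling cells $a,b$ to restore the sum. This is a row move or no move, so $\ell\cdot q^1(\varepsilon)\ge0$.

Cell $a$ does not decrease, and $p_c(\varepsilon)/p_c\le\tau\le p_d(\varepsilon)/p_d$. Thus the lower bounds on $a$ and $c$ and the upper bound on $d$ still hold. The other bounds were strict, so $q^1(\varepsilon)\in N\{p(\varepsilon)\}$ for small $\varepsilon$.

The points $q^1(\varepsilon),q^2,q^3,q^4$ are affinely independent for small $\varepsilon$. Let $\gamma_1,\dots,\gamma_4$ be the barycentric coordinates of $z\{p(\varepsilon)\}$. The first three are positive by continuity. By \eqref{eq:below},
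\[
\gamma_4\,\ell\cdot q^4=\ell\cdot z\{p(\varepsilon)\}-\gamma_1\,\ell\cdot q^1(\varepsilon)<0,
\]
so $\gamma_4>0$ too. Hence $p(\varepsilon)\in\mathcal P$ for small $\varepsilon>0$. But $m_b/m_c$ exceeds one and strictly decreases with $\varepsilon$. This contradicts the choice of $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}(i)]
Let $\theta\in\Theta_\infty$ be attained by a model with $p^0=p$. All the $p^u$, including $p$, lie in the compact set
\[
\mathcal Q(p)=\{q\in\Pi(p):\theta/\xi\le\OR(q)\le\xi\theta\}.
\]
Since level $0$ has probability at least $1-\delta$, the point $z(p)$ is a mixture of the $p^u$. Thus $z(p)\in\conv\mathcal Q(p)$.

If $z(p)\in\mathcal Q(p)$, then $\pi=(1-\delta)p+\delta z(p)$ is a binary model. Otherwise, after relabeling the exposure if necessary, $\OR\{z(p)\}>\xi\theta$, and so $p\in\mathcal P$. Lemma \ref{lem:key} then writes $\pi=(1-\delta)p'+vq^1+(\delta-v)q^2$, with $0\le v\le\delta$, $\OR(p')=\theta$, $q^j\in\Pi(p')$ and $\OR(q^j)=\xi\theta$. This is the required model.
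\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}(ii)]
By (i) we may take $K$ finite. The set of models is then compact, and so is $\Theta_K$. We join any model to one with $p=\pi$ by a continuous path.

Let the nonzero levels have probabilities $w_j>0$ and ratios $r^j\in\mathcal R$. For $0\le\tau\le1$ and $\alpha_j\in[-1,1]$, put
\[
m=\Big(1-\tau\sum_jw_j\Big)\one+\tau\sum_jw_jr^j[\alpha_j],\qquad E_j=(\pi/m)\cdot r^j[\alpha_j].
\]
If all $E_j=1$, then $p=\pi/m$ sums to one, and Lemma \ref{lem:path} shows that we have a valid model with probabilities $\tau w_j$. We have $E_j\le1$ at $\alpha_j=-1$ and $E_j\ge1$ at $\alpha_j=1$. So a solution exists by the Poincar\'e--Miranda theorem.

The solution is unique, by the usual gross-substitutes argument. For $\tau=0$ the equations are separate and strictly monotone. For $\tau>0$, suppose $\alpha$ and $\alpha'$ are solutions and $J=\{j:\alpha_j>\alpha'_j\}$ is nonempty. Write
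\[
\sum_{j\in J}\tau w_jE_j=\sum_i\frac{\pi_iA_i}{A_i+B_i},\qquad A=\sum_{j\in J}\tau w_jr^j[\alpha_j],\quad B=m-A>0 .
\]
Passing from $\alpha'$ to $\alpha$ increases $A$, strictly in some cell, and does not increase $B$. The sum therefore increases strictly, although it equals $\sum_{j\in J}\tau w_j$ at both solutions.

By uniqueness and compactness, the solution is continuous in $\tau$. It gives the original model at $\tau=1$ and $p=\pi$ at $\tau=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:gap}}

Here $\COR_0=\OR(\pi)/\OR(m)$ with $m=\pi/p$.

For binary $U$, we have $m=(1-w)\one+wr$ and $\sum_i\pi_i/m_i=1$. Consider any limit point $(w,r)$ of such models as $\varepsilon\downarrow0$. It satisfies $1/m_b+1/m_c=2$. Hence $m_bm_c\ge1$ and $m_b+m_c=2m_bm_c$. If $w>0$, then since $w\le1/2$,
\[
w^2r_br_c=(m_b-1+w)(m_c-1+w)=(2w-1)m_bm_c+(1-w)^2\le w^2 .
\]
So $r_ar_d\le\xi$, and $(\Gamma-r_a)(\Gamma-r_d)\ge0$ gives $r_a+r_d\le\Gamma+\xi/\Gamma$. Therefore
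\[
\OR(m)\le m_am_d\le1+w(1-w)(\Gamma+\xi/\Gamma-2)+w^2(\xi-1)\le M_1M_2.
\]
The last step holds because the preceding expression is nondecreasing on $[0,1/2]$ and equals $M_1M_2$ at $w=\delta$. The bound also holds if $w=0$. Thus $\limsup\OR(\pi)/\lo_2\le M_1M_2$.

For three levels, take $r^1=(\Gamma,1,1,\xi/\Gamma)$ and $r^2=(\xi/\Gamma,1,1,\Gamma)$, both in $\mathcal R$. Put
\[
m=(1-\delta)\one+\tfrac\delta2(r^1[\alpha]+r^2[\alpha]),
\]
and choose $\alpha$ so that $p=\pi/m$ sums to one. Lemma \ref{lem:path} shows that this is possible. By symmetry $p\cdot r^1[\alpha]=p\cdot r^2[\alpha]$, and both equal one because $p\cdot m=1$. So we have a valid model.

Since $m_b=m_c=1-\delta+\delta\Gamma^\alpha$, the normalization forces $\alpha\to0$ as $\varepsilon\downarrow0$. Hence $\OR(m)\to(M_1+M_2)^2/4$, and $\liminf\OR(\pi)/\lo_3\ge(M_1+M_2)^2/4$. Finally, $M_1\neq M_2$ because $\xi<\Gamma^2$. \qed

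\section{Proof of Theorem \ref{thm:binary}}

Consider the relaxed problem of minimizing
\[
\Phi=\max\{\OR(p),\ \OR(q)/\xi\}\quad\text{subject to}\quad \pi=(1-w)p+wq,\quad q\in\Pi(p),\quad 0\le w\le\delta .
\]
The minimum $\theta$ is attained, by compactness. Every valid binary model has $\Phi=\COR_0$, so $\theta\le\lo_2$. We write $r=q/p$ and need two lemmas.

\begin{lemma}\label{lem:cand}
Every minimizer of $\Phi$ is a valid model with $\OR(p)=\theta$ and $w>0$, and $P=(1-w)p$ is a candidate at $w$. If $w<\delta$, then $\OR(q)=\xi\theta$.
\end{lemma}

\begin{proof}
Suppose that $w>0$ and that $a$, $d$ and $c$ are free. Replace $(P,Q)$ by $(P+\varepsilon\Delta,Q-\varepsilon\Delta)$, where $\Delta_b=0$ and $\sum_i\Delta_i=0$. By Lemma \ref{lem:slice}, $\OR(P)$ strictly decreases for small $\varepsilon>0$ whenever $\Delta\neq0$ lies in a certain closed half-plane through the origin. The same holds for $\OR(Q)$, with another closed half-plane. Two such half-planes share a nonzero vector, so $\Phi$ can be decreased. The same argument applies with $b$ in place of $c$.

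Applied at $p=q=\pi$ and $w=\delta$, this gives $\theta<\OR(\pi)$. Hence every minimizer has $w>0$ and $p\neq q$, and
\begin{equation}\label{eq:notfree}
\text{at a minimizer, cells $a$, $d$ and one of $b,c$ are not all free.}
\end{equation}

Moving $p$ slightly toward $\pi$, with $q$ fixed, lowers $w$ and makes all cells free. If $\OR(p)<\theta$, this produces a minimizer violating \eqref{eq:notfree}. So $\OR(p)=\theta$. Similarly, moving $q$ slightly toward $\pi$ raises $w$ and makes all cells free. So $w<\delta$ implies $\OR(q)=\xi\theta$.

Suppose first that $\OR(q)<\xi\theta$. Then $P$ locally minimizes $\OR(P)$ subject only to its sum and its extreme values. Either $a,d$ are both high or $b,c$ are both low. Otherwise we could transfer some of $P$ from $a$ or $d$ to $b$ or $c$, lowering $\OR(P)$. In both cases $\OR(r)\ge1$, so the model is valid. In the first case $P_bP_c$ is locally maximal with $P_b+P_c$ fixed. In the second, $P_aP_d$ is locally minimal with $P_a+P_d$ fixed. Thus $P$ is of type (C1).

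Now suppose that $\OR(q)=\xi\theta$, so the model is valid. If at least two cells are not free, $P$ is of type (C1) or (C2), unless the equation in (C2) holds identically. In that event $P$ minimizes $\OR(P)$ along the corresponding edge of the constraint polytope. Such a minimum is at an endpoint, or has $b,c$ free and $P_b=P_c$. So $P$ is again of type (C1).

By \eqref{eq:notfree}, it remains to treat the case where the only cell that is not free is $a$, or symmetrically $d$. Fix $P_a$, and regard $(P_b,P_c)$ as the variables. In the notation of (C3), put
\[
X_j=\theta P_j+A,\quad X'_j=\theta Q_j+B\quad(j=b,c),\qquad G=A(A+\theta S),\quad G'=B(B+\theta S').
\]
Then $\OR(P)<\theta$ is equivalent to $X_bX_c>G$, and $\OR(Q)<\xi\theta$ is equivalent to $X'_bX'_c>G'$. At the minimizer both hold with equality.

The gradients of the two products are $\theta(X_c,X_b)$ and $-\theta(X'_c,X'_b)$. The positive vectors $X$ and $X'$ must be proportional, since otherwise some direction increases both products. Hence $X=\phi(X+X')$ with $\phi=\sqrt G/(\sqrt G+\sqrt{G'})$, which is \eqref{eq:point}. Moreover,
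\[
(\sqrt G+\sqrt{G'})^2=(\theta\pi_b+A+B)(\theta\pi_c+A+B),
\]
that is, $2\sqrt{GG'}=\pi_b\pi_c\theta^2+L\theta+2AB$. Square this equation, divide by $\theta$, and use $L-AS'-BS=-(A+B)\pi_d$. The result is \eqref{eq:cubic}.
\end{proof}

\begin{lemma}\label{lem:w}
If a minimizer of $\Phi$ has $w<\delta$, then $b$ and $c$ are free and $w\ge\delta^*$.
\end{lemma}

\begin{proof}
Let $\sigma=(1,-1,-1,1)$. By Lemma \ref{lem:cand}, $r_ar_d=\xi r_br_c$. Put
\[
g=\sqrt{r_ar_d},\qquad V=(r_a+r_d)/g\le\bar\Gamma,\qquad W=(r_b+r_c)/g\ge2/\sqrt\xi .
\]

By \eqref{eq:notfree}, moving $q$ slightly toward $\pi$ must strictly increase $\OR(q)$. So the polynomial $f(s)=F_{\xi\theta}\{q+s(p-q)\}$, of degree at most two, vanishes at zero and is positive just to the right of zero. Since $f(1)\le0$, we must have $f'(0)>0$. Now $f'(0)=q_aq_d\,\sigma\cdot(1/r)$, and
\[
\sigma\cdot(1/r)=(V-\xi W)/g,\qquad \sigma\cdot r=g(V-W).
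\]
Thus $V>\xi W$. Both inner products are then positive, and $\bar\Gamma>2\sqrt\xi$.

Next, $(r_a-r_b)(r_b-r_d)=r_b(r_a+r_d-r_b-\xi r_c)>0$, and likewise for $c$. Interchanging $a$ and $d$ if necessary, we get $r_d<r_b,r_c<r_a$. So $b$ and $c$ are free, $a$ is not low, and $d$ is not high.

Let $\omega=w/(1-w)$ and $\nu=(\bar\Gamma\sqrt\xi-2)/(\bar\Gamma-2\sqrt\xi)$. As $\delta^*=\nu/(\Gamma+\nu)$, we must show that $\omega\ge\nu/\Gamma$.

Put $t_i=Q_i/\pi_i$, so that $w=\pi\cdot t$ and $t_i/(1-t_i)=\omega r_i$. Use the four numbers $\logit t_i$ as coordinates. The gradients of $\log\OR(p)$, $\log\OR(q)$ and $\log r_i$ are, respectively, $-\sigma t$, $\sigma(\one-t)$ and $e_i-\gamma$. Here $e_i$ is a unit vector and $\gamma_i=\pi_it_i(1-t_i)/\{w(1-w)\}$.

No direction decreases both odds ratios while moving strictly inside the active bounds on $r_a$ and $r_d$. By Gordan's theorem of the alternative, there are $\lambda_0,\lambda,H_+,H_-\ge0$, not all zero, with
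\[
H_+e_a-H_-e_d=(H_+-H_-)\gamma+\sigma\{\lambda_0t-\lambda(\one-t)\}.
\]
Here $H_+=0$ unless $a$ is high, and $H_-=0$ unless $d$ is low. If $\lambda_0=\lambda=0$, cell $b$ gives $H_+=H_-$, and cell $a$ then gives $H_+=0$, which is impossible. We may therefore normalize $\lambda_0=1-\lambda$ and obtain
\begin{equation}\label{eq:kkt}
H_+e_a-H_-e_d=(H_+-H_-)\gamma+\sigma(t-\lambda\one).
\end{equation}
Take inner products with $1/t$ and with $1/(\one-t)$. Since $\gamma\cdot(1/t)=1/w$ and $\gamma\cdot\{1/(\one-t)\}=1/(1-w)$, we get
\[
\lambda\,\sigma\cdot(1/r)=(1-1/\Gamma)(H_++\Gamma H_-),\qquad
(1-\lambda)\,\sigma\cdot r=(1-1/\Gamma)(\Gamma H_++H_-).
\]
It follows that $H_+$ and $H_-$ are not both zero, that $0<\lambda<1$, and that
\begin{equation}\label{eq:lambda}
\frac{\lambda}{1-\lambda}\ge\frac{g^2}{\Gamma}\cdot\frac{V-W}{V-\xi W}\ge\frac{g^2\nu}{\Gamma\sqrt\xi}.
\end{equation}
The last inequality uses $W/V\ge2/(\bar\Gamma\sqrt\xi)$ and the monotonicity of $(1-x)/(1-\xi x)$ on $[0,1/\xi)$.

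\emph{Case $H_+\ge H_-$.} Then $a$ is high, so $g\ge1$. Cells $b$ and $c$ of \eqref{eq:kkt} give $t_b,t_c\ge\lambda$. Hence $\omega g/\sqrt\xi=\omega\sqrt{r_br_c}\ge\lambda/(1-\lambda)$. By \eqref{eq:lambda}, $\omega\ge g\nu/\Gamma\ge\nu/\Gamma$.

\emph{Case $H_+<H_-$.} Then $d$ is low, so $g\le1$. Jensen's inequality gives $\sum_i\gamma_i<1$, since $t$ is not constant. Summing \eqref{eq:kkt} therefore gives $t_a+t_d<t_b+t_c$. With $h=\omega g$, this reads
\[
\frac{h^2-1}{1+h^2+hV}<\frac{h^2/\xi-1}{1+h^2/\xi+hW},
\]
or equivalently
\[
2h(\xi-1)+\xi W(h^2-1)<V(h^2-\xi).
\]
In particular $h^2(V-\xi W)>\xi(V-W)$, so $h^2>\xi\ge1$. We may thus replace $W$ by $2/\sqrt\xi$ and $V$ by $\bar\Gamma$, which gives
\[
2(h\sqrt\xi-1)(h+\sqrt\xi)<\bar\Gamma(h-\sqrt\xi)(h+\sqrt\xi).
\]
Hence $h>\nu$, and $\omega\ge h>\nu>\nu/\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:binary}]
Every admissible candidate at $w\le\delta$ is a valid model, so $\mathcal B(w)\ge\lo_2$. By Lemma \ref{lem:cand}, $\theta=\lo_2$, and this value is attained by an admissible candidate. By Lemma \ref{lem:w}, that candidate has $w=\delta$ or $\delta^*\le w<\delta$.
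\end{proof}

\section{Proof of Proposition \ref{prop:galois}}

Since $\xi=1$, the exchange $(w,p,q)\mapsto(1-w,q,p)$ preserves the odds ratio and Assumptions \ref{as3} and \ref{as4}. So $\theta=\lo_2$ is also the minimum over all $0<w<1$, and some minimizer has $w\le1/2<\delta$. By Lemma \ref{lem:w}, its cells $b$ and $c$ are free.

Cell $d$ is also free. Indeed, $q_d=2p_d$ and $1-q_d\ge(1-p_d)/2$ would give $p_d\le1/3$, and hence $\pi_d\le2/3$. The case $p_d=2q_d$ is symmetric. By \eqref{eq:notfree}, cell $a$ is not free. Since $\pi_b=\pi_c$, \eqref{eq:point} gives $p_b=p_c$ and $q_b=q_c$. After exchanging $p$ and $q$ if necessary, $q_a=2p_a$.

Put $y_0=1+\theta p_b/p_a$ and $y_1=1+\theta q_b/q_a$. The equations $\OR(p)=\OR(q)=\theta$ become
\[
y_0^2=1-\theta+\theta/p_a,\qquad y_1^2=1-\theta+\theta/q_a .
\]
With $t=wq_a/\pi_a$, the mixture equation becomes
\[
(1-t)y_0+ty_1=1+\theta,\qquad(1-t)y_0^2+ty_1^2=1+12\theta .
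\]
Eliminating $p_a$, $q_a$ and $t$ gives
\begin{equation}\label{eq:two}
y_0^2-2y_1^2=\theta-1,\qquad (1+\theta)(y_0+y_1)-y_0y_1=1+12\theta .
\end{equation}
We have $y_0\ne y_1$, because $p\ne q$. Reversing these steps, every nearby solution $(\theta,y_0,y_1)$ of \eqref{eq:two} defines a valid model with some $w\in(0,1)$. By minimality and the implicit function theorem, the Jacobian determinant of \eqref{eq:two} in $(y_0,y_1)$ vanishes:
\[
(1+\theta)(y_0+2y_1)=y_0^2+2y_1^2 .
\]

Let $\rho=y_0/y_1>0$. The three equations become
\[
1+\theta=y_1\frac{\rho^2+2}{\rho+2},\qquad \theta-1=y_1^2(\rho^2-2),\qquad 1+12\theta=y_1^2\frac{\rho^3+2}{\rho+2}.
\]
Put $E=2(\rho+1)^2(\rho-1)$ and $D=(\rho^2-2)(\rho+2)$. The last two equations give
\[
13\theta=\frac{y_1^2E}{\rho+2},\qquad 13=\frac{y_1^2(E-13D)}{\rho+2},\qquad\text{so}\qquad\theta=\frac{E}{E-13D}.
\]
The first then gives $y_1(2E-13D)=13(\rho^2+2)$. Eliminating $y_1$,
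\[
0=(\rho+2)(2E-13D)^2-13(\rho^2+2)^2(E-13D)=2(\rho-1)f(\rho),
\]
where
\[
f(\rho)=112\rho^6+547\rho^5+1117\rho^4+588\rho^3-2396\rho^2-3644\rho-1004 .
\]
As $\theta>0$, we have $\rho\ne1$. So $\rho$ is a positive root of $f$, which is unique by Descartes' rule. Numerically, $\rho\approx1.45207$ and $\theta\approx9.59$.

Modulo $5$,
\[
f(x)\equiv2(x-1)(x^5+2x^4+3x^3+2x^2+4x+2).
\]
The quintic is irreducible: it has no root in $\mathbb F_5$, and none of the ten monic irreducible quadratics divides it. Modulo $11$, the polynomial $6f$ is monic and takes the values $4,3,1,7,4,7,5,7,5,8,4$ at $x=0,\dots,10$. So $f$ has no rational root. Together these facts show that $f$ is irreducible over $\mathbb Q$.

By Dedekind's theorem on factorization modulo a prime, the Galois group of $f$ contains a $5$-cycle. It is therefore doubly transitive on the six roots, and hence primitive. A solvable primitive permutation group has prime-power degree, so this group is not solvable.

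Finally, $\theta$ is irrational, since otherwise $E=\theta(E-13D)$ would be a nontrivial equation of degree at most three for $\rho$. By primitivity, there is no field strictly between $\mathbb Q$ and $\mathbb Q(\rho)$. So $\mathbb Q(\theta)=\mathbb Q(\rho)$, and $\theta$ has degree six and is not expressible by radicals. \qed

\end{document}
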